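\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{assumption}{Assumption}
\newtheorem{definitn}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem{remrk}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hT}{h_{\Theta}}
\newcommand{\IT}{I_{\Theta}}
\newcommand{\hh}{\hat h}

\begin{document}

\title{CSI Feedback Limits for Interference Alignment: A Cube-Root Law and the Exact Cost of $K/2$ Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interference alignment (IA) gives $K/2$ degrees of freedom (DoF) to $K$ users, but the standard schemes deliver about $K^2$ channel gains to each transmitter. We determine how much of this channel state information (CSI) is necessary. Transmitter $i$ receives its own feedback of $b_i\log P$ bits per slot, computed in any way from the global CSI, and all codes are allowed. The fading is i.i.d. Rayleigh. We first solve the full-DoF problem exactly: $K\ge3$ single-antenna users can reach $K/2$ DoF if and only if $\sum_i\big(\binom{K-1}{2}-b_i\big)^+\le\frac12$. The least total feedback is therefore $(K(K-1)(K-2)-1)/2$, and every transmitter needs nearly an equal share. We then prove a cube-root law for all smaller DoF. In MIMO interference and X networks with a fixed number of antennas per node, total feedback $B=\sum_i b_i$ supports $\min\{K,1+B^{1/3}\}$ sum DoF, up to logarithmic factors in $K$. This also determines the DoF region of the interference channel, for every feedback allocation, up to a polylogarithmic factor.
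\end{abstract}

\section{Introduction}

Orthogonal access gives one degree of freedom (DoF) to a single-antenna network of any size. Interference alignment (IA) raises this to $K/2$ for $K$ users \cite{CJ}. The price is channel state information (CSI). In the scheme of \cite{CJ}, every transmitter (Tx) uses the gains from all Txs to all receivers (Rxs), so that about $K^3$ numbers are delivered per fading state. Whether IA can work with much less knowledge was already asked in \cite{CJ}.

Many schemes reduce this cost. Quantization rates that preserve the DoF are given in \cite{TB,KV,RG}. Rao, Ruan and Lau \cite{RRL} introduced the \emph{feedback dimension} as a measure of cost. They lowered it by feeding back selected null spaces and row spaces, and obtained achievable tradeoffs between DoF and feedback; see \cite{RL} for cellular networks. Other works give different CSI to different Txs \cite{Cho,dKG,dKGG,LTH}. In particular, de Kerret and Gesbert count the total number of gains delivered to the Txs \cite{dKG}, and pose the general problem as ``who needs to know what?'' \cite{dKG2}. These works show that a certain amount of CSI suffices, or they optimize within a class of schemes. On the converse side, the DoF collapse under finite precision CSI \cite{DJ,DJ2}, and \cite{JA} studies how many cross gains may stay unknown when the direct links have a special time structure. We know of no earlier converse on the feedback rate of each Tx that covers arbitrary feedback functions and codes.

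In this paper, we prove such converses. We let a central unit see all the CSI and send each Tx a private message, for example its finished precoder. One might hope that this brings the cost far below $K^3$. We show that it cannot. We find the exact set of feedback allocations that support $K/2$ DoF (Theorem \ref{th:exact}). We also show that $D$ sum DoF cost a total feedback dimension of order $D^3$, up to logarithmic factors (Theorem \ref{th:cube}). There are three main difficulties.
\begin{itemize}
\item \textbf{Arbitrary Feedback and Codes:} No subspace structure is available. We use an inequality that charges every loss of received entropy to the information that the Txs hold about a gain. It is a variant of the aligned images argument of Davoodi and Jafar \cite{DJ} and of the energy method for projections \cite{Kau}.
\item \textbf{Charging Each Tx Separately:} It is not enough to show that the Txs together know the channel. For Theorem \ref{th:exact}, we use Ruzsa's triangle inequality \cite{KM} to transport each alignment condition to a single Tx. Sumset inequalities were applied to DoF problems earlier in \cite{WSV}.
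\item \textbf{Operation Far below $K/2$:} Here two interferers need not overlap at all, and the triangle inequality says little. For Theorem \ref{th:cube}, we switch the Txs on in random order and follow the signal space left at the Rxs with a family of potentials. This shows that a random fraction of about $1/D$ of the Txs must already hold about $D^2$ dimensions of CSI.
\end{itemize}

\textit{Notations}: $[K]=\{1,\dots,K\}$ and $x^+=\max(x,0)$. For $S\subseteq[K]$, $b(S)=\sum_{i\in S}b_i$ and $T_S=(T_i)_{i\in S}$. The symbols $H(\cdot)$, $h(\cdot)$ and $I(\cdot;\cdot)$ denote entropy, differential entropy and mutual information. Logarithms are natural unless a base is shown.

\section{System Model}

\subsection{MIMO Interference Networks}

There are $K$ Txs and $K$ Rxs, each with $M$ antennas. In slot $t\in[n]$, Rx $j$ observes
\begin{equation}
Y_j(t)=\sum_{i=1}^K H_{ji}(t)X_i(t)+Z_j(t),\qquad Z_j(t)\sim\mathcal{CN}(0,\mathbf I_M).
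\end{equation}
We drop $t$ when the $n$ slots are stacked. The power constraint is $\E\|X_i\|^2\le nP$. Tx $i$ has an independent uniform message $m_{ji}$ of rate $R_{ji}$ for Rx $j$. This general case is the \emph{X network}. In the \emph{interference channel}, only the messages $m_{ii}$ are present.

\begin{assumption}[Channel Matrices]
The entries of all $H_{ji}(t)$ are i.i.d. $\mathcal{CN}(0,1)$. The noises are independent across Rxs and slots, and independent of everything else.
\end{assumption}

We write $\mathbf H$ for all the gains, and $H_{\cdot i}$ for the gains leaving Tx $i$.

\subsection{CSI Feedback Functions and Feedback Dimension}

\begin{definitn}[CSI Feedback Function]
A feedback function is any rule, possibly random, that maps $\mathbf H$ to discrete messages $(T_1,\dots,T_K)$, independently of the data. The codeword $X_i$ depends on $T_i$, on the messages of Tx $i$, and on private randomness. Every Rx knows the \emph{state} $\Theta=(\mathbf H,T_1,\dots,T_K)$.
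\end{definitn}

The rule may be noncausal. It covers any exchange of CSI among the nodes, with $T_i$ being everything that reaches Tx $i$.

\begin{definitn}[Feedback Dimension]
A DoF tuple $(d_{ji})$ is achievable with \emph{feedback dimensions} $\mathbf b=(b_1,\dots,b_K)$ if, for each $P$, there are codes with $n\to\infty$ and vanishing error probability such that
\[
R_{ji}\ge d_{ji}\log P-o(\log P),\qquad \tfrac1nH(T_i)\le b_i\log P+o(\log P).
\]
Limits of achievable tuples are also called achievable. The \emph{total feedback dimension} is $B=b([K])$.
\end{definitn}

Describing one complex number to the noise level takes $\log_2P$ bits. Hence $b_i$ is the operational form of the feedback dimension of \cite{RRL}. As in \cite{dKG}, we count it at each Tx.

\begin{problem}[DoF under Limited CSI Feedback]\label{pr}
Find the DoF region $\mathcal D(\mathbf b)$ of the interference channel, and the largest sum DoF $D^*(B)$ over all message sets and all $\mathbf b$ with total $B$.
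\end{problem}

\section{Design of an IA Scheme with Reduced Feedback}\label{sec:design}

In this section, $M=1$ and $K\ge3$. Put
\[
\beta=\binom{K-1}{2},\qquad \nu=2\beta-1=K^2-3K+1 .
\]
Consider the bipartite graph on the Txs and Rxs that has one edge for each cross link. It is connected. Fix a spanning tree. Exactly $K(K-1)-(2K-1)=\nu$ edges lie outside it.

For a walk $w$, let $\Gamma_w(t)$ be the product of the gains on the edges traversed from an Rx to a Tx, divided by the product of those traversed from a Tx to an Rx. Each edge $e$ outside the tree closes a cycle. Orient this cycle so that $e$ is traversed from its Rx to its Tx, and call its product $\Gamma_e(t)$. The vector $\Gamma=(\Gamma_e)_e$ is unchanged when any Tx or Rx rescales its signal. The same count $\nu$ appears in the precoders of \cite{CJ}.

\begin{example}[Three Users]
For $K=3$ the graph is a hexagon. Up to inversion, the only invariant is $H_{12}H_{23}H_{31}/(H_{13}H_{21}H_{32})$.
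\end{example}

Our scheme is a form of ergodic IA \cite{NGJV}, with a relaxed matching rule in the spirit of \cite{JAP}. It matches only $\Gamma$, and it feeds back a slot index in place of the gains.

\textit{Algorithm 1 (Pairing by Invariants, with Reference Tx $k$ and Parameter $\delta>0$):}
\begin{itemize}
\item \textbf{Step 1} (\emph{Cells}): Call a slot \emph{good} if all its cross gains have modulus in $[\delta,1/\delta]$. Partition the range of $\Gamma(t)$ over good slots into $q=O(P^{\nu})$ cells of diameter at most $P^{-1/2}$. Use frames of $2m$ slots, where $m=\lceil q/\delta^2\rceil$.
\item \textbf{Step 2} (\emph{Fresh Symbols}): In each slot $t$ of the first half of a frame, Tx $i$ sends a new symbol $s_i(t)$.
\item \textbf{Step 3} (\emph{Matching}): Match each good slot $t'$ of the second half with an unused good slot $t$ of the first half in the same cell, if there is one. Solve
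\begin{equation}\label{eq:gauge}
H_{ji}(t')\,c_i=r_j\,H_{ji}(t)\quad\text{on all tree edges},\qquad c_k=1 .
\end{equation}
\item \textbf{Step 4} (\emph{Feedback and Repetition}): Send $t$, or a no-match flag, to all Txs. Send each Tx $i\ne k$ a value $\hat c_i$ with $|\hat c_i-c_i|\le P^{-1/2}$, and put $\hat c_k=1$. In a matched slot $t'$, Tx $i$ sends $\hat c_is_i(t)$ and Rx $j$ forms $Y_j(t')-r_jY_j(t)$. Unmatched slots of the second half stay silent.
\end{itemize}

\begin{lemma}[Performance of Algorithm 1]\label{le:scheme}
As $\delta\to0$, Algorithm 1 achieves $1/2$ DoF per user with $b_k=\beta-\frac12$ and $b_i=\beta$ for $i\neq k$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{ap:scheme}.
\end{IEEEproof}

\section{Feasibility Conditions for $K/2$ DoF}

With unlimited feedback, the single-antenna interference channel has $K/2$ sum DoF \cite{CJ}. The next theorem shows that time sharing over the reference Tx in Algorithm 1 is an optimal way to reach this value.

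\begin{thm}[Necessary and Sufficient Feedback Condition]\label{th:exact}
Let $M=1$ and $K\ge3$. The interference channel achieves $K/2$ sum DoF with feedback dimensions $\mathbf b$ if and only if
\begin{equation}\label{eq:exact}
\sum_{i=1}^K\left(\binom{K-1}{2}-b_i\right)^{+}\le\frac12 .
\end{equation}
In particular, every Tx needs $b_i\ge(K^2-3K+1)/2$, and the least total feedback dimension is $\big(K(K-1)(K-2)-1\big)/2$.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{ap:exact}.
\end{IEEEproof}

\begin{remrk}[Interpretation of Theorem \ref{th:exact}]
Each Tx must learn half a dimension about each of the $\nu$ invariants, including those made only of other users' links. Unlimited feedback to the other $K-1$ Txs does not lower this requirement. Table \ref{tab} compares the optimum with two standard ways of supplying CSI. For large $K$, the best possible saving is a factor of two.
\end{remrk}

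\begin{table}[h]
\centering
\caption{Total feedback dimension for $M=1$}\label{tab}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & General $K$ & $K=3$ & $K=4$ & $K=10$\\ \hline\hline
All cross gains to every Tx & $K^2(K-1)$ & 18 & 48 & 900\\ \hline
Row spaces (as in \cite{RG,RRL}) to every Tx & $K^2(K-2)$ & 9 & 32 & 800\\ \hline
Minimum for $K/2$ DoF & $(K(K-1)(K-2)-1)/2$ & 2.5 & 11.5 & 359.5\\ \hline
\end{tabular}
\end{table}

\section{Tradeoff Analysis of DoF and CSI Feedback Dimension}

We now allow any $M$, any message set and any DoF target. A simple strategy is to activate only about $2D/M$ users and run Algorithm 1 on their antennas. Its cost is cubic in $D$. The next theorem shows that no strategy has a smaller exponent. Put $L=\log_2(2K)$.

\begin{thm}[Cube-Root Law]\label{th:cube}
Suppose that sum DoF $D>0$ is achievable in the X network with total feedback dimension $B$. Let $\kappa=\lceil\log_2(12MK/D)\rceil$. Then
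\begin{equation}\label{eq:cube}
D<12M\kappa^2\qquad\text{or}\qquad B\ge\frac{D^3}{3456\,M^2\kappa^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:sandwich}
\max\Big\{M,\ \frac M2\min\big\{K,\lfloor(2B/M^2)^{1/3}\rfloor\big\}\Big\}\le D^*(B)\le\max\big\{12ML^2,\ 16(M^2L^2B)^{1/3}\big\},
\end{equation}
and the lower bound is achieved in the interference channel.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{ap:cube}.
\end{IEEEproof}

Applying the theorem to all subsets of users gives the whole region of Problem \ref{pr}, up to a polylogarithmic factor.

\begin{cor}[DoF Region for Every Allocation]\label{co}
Let
\[
\mathcal P(\mathbf b)=\big\{\mathbf d\in[0,1]^K:\ d(S)\le1+b(S)^{1/3}\ \text{ for all }S\subseteq[K]\big\}.
\]
Then $\frac1{8L}\,\mathcal P(\mathbf b)\subseteq\mathcal D(\mathbf b)\subseteq16ML^2\,\mathcal P(\mathbf b)$.
\end{cor}
\begin{IEEEproof}
See Appendix \ref{ap:cor}.
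\end{IEEEproof}

\begin{remrk}[Interpretation of Theorem \ref{th:cube}]
Fix $M$ and let $K$ grow.
\begin{itemize}
\item \textbf{Linear Scaling:} If $D=\alpha K$ with $0<\alpha\le M/2$ fixed, then $\kappa$ is constant, and the least $B$ is $\Theta(K^3)$. Giving up a constant fraction of the DoF saves only a constant factor of feedback.
\item \textbf{Sublinear Scaling:} If $D=K^{\gamma}$ with $0<\gamma<1$, then the least $B$ is $K^{3\gamma+o(1)}$.
\item \textbf{Origin of the Cost:} The proof of (\ref{eq:cube}) is unchanged if each Tx $i$ also knows $H_{\cdot i}$ for free. The cubic cost therefore comes from learning the links of \emph{other} Txs.
\end{itemize}
\end{remrk}

\section{Conclusions}

We have found the exact feedback that each Tx needs for $K/2$ DoF, and we have shown that the sum DoF grows as the cube root of the total feedback, up to logarithmic factors. Both converses hold for all codes and all feedback functions. Some questions remain. The two sides of (\ref{eq:sandwich}) differ by logarithmic factors and in their dependence on $M$, and we have not optimized the constants. Theorem \ref{th:exact} is for single antennas. Finally, our channel is fast fading, so the results do not settle the minimization for linear IA on a static channel studied in \cite{RRL}.

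\appendix

\subsection{Proof of Lemma \ref{le:scheme}}\label{ap:scheme}

Constants in this proof may depend on $K$ and $\delta$, but not on $P$. Let a cell have probability $p$. Its counts in the two halves of a frame are independent binomial variables, so it yields at least $mp-\sqrt{mp/2}$ pairs on average. By the Cauchy--Schwarz inequality, a frame has on average at least $m(\Pr[\text{good}]-\delta)$ pairs.

In a pair, the numbers $c_i$ and $r_j$ are bounded above and away from zero. For an edge $e=(j,i)$ outside the tree, multiplying (\ref{eq:gauge}) around its cycle gives
\[
\frac{H_{ji}(t')c_i}{r_jH_{ji}(t)}=\frac{\Gamma_e(t')}{\Gamma_e(t)}=1+O(P^{-1/2}).
\]
Use Gaussian symbols whose power is a small constant times $P$. Then the power constraint holds, and
\[
Y_j(t')-r_jY_j(t)=\big(H_{jj}(t')\hat c_j-r_jH_{jj}(t)\big)s_j(t)+\text{noise of bounded variance}.
\]
The direct gains are independent of the matching. Hence, given the cross gains, the coefficient of $s_j(t)$ is Gaussian with variance bounded away from zero. Each pair thus carries $\log P-O(1)$ nats per user on average. Frames are i.i.d. and the Rxs know the state, so coding across frames gives $(\Pr[\text{good}]-\delta)/2$ DoF per user. This tends to $1/2$ as $\delta\to0$.

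Feedback is sent in half of the slots. An index costs $\log(m+1)\le\nu\log P+O(1)$, and a value $\hat c_i$ costs $\log P+O(1)$. Hence $b_k=\nu/2$ and $b_i=(\nu+1)/2$ for $i\ne k$ suffice. \hfill\IEEEQED

\subsection{Entropy Inequalities}\label{ap:tools}

From now on, $c$ denotes constants that do not depend on $n$ or $P$. We write $a\lesssim a'$ if $a\le a'+n\,o(\log P)$ for all large $n$, and $a\approx a'$ if both directions hold. Signals lie in $(\mathbb C^M)^n$, and a sequence $C=(C_t)$ of $M\times M$ matrices acts on them slot by slot. The vector $Z$ is standard Gaussian noise, independent of everything else. We write $\hT$ and $\IT$ for quantities conditioned on $\Theta$.

Call $C$ \emph{moderate} if $\sum_t\E\log(1+\|C_t\|^2)\le cn$. Call a signal $V$ \emph{tame} if $\sum_t\E\log(1+|V_t|^2/P)\le cn$. Codewords are tame and gains are moderate. Tameness is preserved by sums and by moderate multipliers, so all signals below are tame.

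We often use Gibbs' inequality, $-\E\log q(V)\ge h(V)-\log\int q$ for $q\ge0$. On $\mathbb C^M$, let $\phi_v$ be the $\mathcal{CN}(0,v\mathbf I)$ density, and put
\[
g(x)=(1+|x|^2/P)^{-M-1},\qquad\omega(x)=(1+|x|^2)^{-M}.
\]
Then
\begin{equation}\label{eq:int}
\int g\le cP^M,\qquad\sup_{x'}\int g(x)\,\omega(x-x')\,dx\le c\log P .
\end{equation}
For the second bound, split the integral at $|x-x'|^2=P$. Gibbs' inequality with $q=\prod_tg$ shows that $h(V)\lesssim nM\log P$ for tame $V$.

Let $\bar P$ be the largest power of two not exceeding $P$. A \emph{pattern} is a vector $v\in\mathcal V=\{1,2,4,\dots,\bar P\}^n$. Its size is $|v|=M\sum_t\log v_t$. The vector $U_v$ has independent blocks $\mathcal{CN}(0,v_t\mathbf I)$ and, given $v$, is independent of all else. Thus $h(U_v)\approx|v|$.

\begin{lemma}[Adding Noise]\label{le:noise}
Let a pattern $v$ and a moderate $C$ be functions of a random variable $\Xi$. Given $\Xi$, let $V,X,N,U,U'$ be independent, with $U,U'$ distributed as $U_v$. Then
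\begin{align}
h(V+U'+CU|\Xi)&\approx h(V+U'|\Xi),\label{eq:na}\\
I(X+U;CX+N|\Xi)&\gtrsim h(CX+N+U'|\Xi)-h(N+U'|\Xi).\label{eq:nb}
\end{align}
\end{lemma}
\begin{IEEEproof}
The two sides of (\ref{eq:na}) differ by $I(U;V+U'+CU|\Xi)$. This is at most $I(U;U'+CU|\Xi)=\sum_t\E\log\det(\mathbf I+C_tC_t^\dagger)\le cn$. By data processing, the left side of (\ref{eq:nb}) is at least
\[
I(X+U;CX+N+U'|\Xi)\ge h(CX+N+U'|\Xi)-h(N+U'-CU|\Xi).
\]
Now apply (\ref{eq:na}).
\end{IEEEproof}

The next two lemmas share one estimate. Let $\gamma$ be the law of a sequence of matrices with i.i.d. $\mathcal{CN}(0,1)$ entries. Let $G$ be independent of $(X,N)$. Let $\E'$ average over an independent copy $(X',N')$, and put $\Delta X=X-X'$ and $\Delta N=N-N'$.

Given $G$, the density of $GX+N+Z$ at $y$ is $\E'\prod_t\phi_1(y_t-G_tX_t'-N_t')$. Jensen's inequality over $Z$ gives
\[
h(GX+N+Z|G)\ge-\E\log\E'\prod_t\phi_2(G_t\Delta X_t+\Delta N_t).
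\]
For fixed $(X,N)$, apply the Donsker--Varadhan inequality $\E\log f(G)\le\log\E_\gamma f+D_{\rm KL}(P_G\|\gamma)$. Under $\gamma$ we have $G_ta\sim\mathcal{CN}(0,|a|^2\mathbf I)$. Hence
\begin{equation}\label{eq:energy}
h(GX+N+Z|G)\ge\mathcal E-D_{\rm KL}(P_G\|\gamma),\qquad\mathcal E=-\E\log\E'\prod_t\phi_{2+|\Delta X_t|^2}(\Delta N_t).
\end{equation}

\begin{lemma}[Alignment Costs Information]\label{le:comp}
Let $G$ and $C$ be moderate, and let the tame pair $(X,N)$ be independent of $(G,C)$ given $\Xi$. Then
\[
h(GX+N+Z|G,\Xi)\gtrsim h(CX+N+Z|C,\Xi)+h(G|\Xi).
\]
\end{lemma}
\begin{IEEEproof}
Let $s_t$ be the least power of two that is at least $\max(1,\|G_t\|)$. Then $\sum_t\E\log s_t\le cn$, and so $H(s)\le cn$. Replace $(\Xi,X,G,C)$ by $((\Xi,s),sX,G/s,C/s)$. This leaves the first two entropies unchanged and changes $h(G|\Xi)$ by at most $cn$. So we may assume $\|G_t\|\le1$. The average of $D_{\rm KL}(P_{G|\Xi}\|\gamma)$ is then at most $cn-h(G|\Xi)$.

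It remains to bound $\mathcal E$ from below. Fix $\Xi$ and $C$, and put $Y=CX+N+Z$. For all $a,y,z\in\mathbb C^M$,
\[
\phi_{2+|a|^2}(y)\le c\,(2+|a|^2+|y|^2)^{-M}\le c\,(1+\|C_t\|^2)^M(1+|z|^2)^M\omega(C_ta+y+z).
\]
Take $(a,y,z)=(\Delta X_t,\Delta N_t,Z_t)$, so that the argument of $\omega$ is $Y_t-C_tX'_t-N'_t$. By (\ref{eq:int}), the function
\[
q(y)=\E'\prod_tg(y_t)\,\omega(y_t-C_tX_t'-N_t')
\]
has integral at most $(c\log P)^n$. Apply Gibbs' inequality to $q$, and average over $\Xi$ and $C$. Since $Y$ is tame and $C$ is moderate, the average of $\mathcal E$ is at least $h(Y|C,\Xi)-cn\log\log P$. Now use (\ref{eq:energy}).
\end{IEEEproof}

\begin{lemma}[Replacing a Signal by a Pattern]\label{le:pat}
Let $X$ be tame with finite $h(X|\Xi)$. There is a pattern $v=v(X,\Xi)$ with $\E|v|\gtrsim h(X|\Xi)$ that has the following property. For every tame $N$ independent of $X$ given $\Xi$, and for $G\sim\gamma$ independent of all else,
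\[
h(GX+N+Z|G,\Xi)\gtrsim h(N+Z+U_v|X,\Xi).
\]
\end{lemma}
\begin{IEEEproof}
We argue for fixed $\Xi$ and average at the end. Let $p_t=p(x_t|x_1,\dots,x_{t-1})$ be the conditional densities of $X$. Define $\tilde v_t$ by $\tilde v_t^M=g(x_t)/p_t$. Let $v_t$ be the largest allowed value not exceeding $\max(1,\tilde v_t)$. Then $v_t\ge\frac12\min(\tilde v_t,P)$. By (\ref{eq:int}),
\[
\E\big(\log(\tilde v_t^M/P^M)\big)^+\le\E\,\tilde v_t^M/P^M\le c .
\]
Hence $\E|v|\ge h(X)+\sum_t\E\log g(X_t)-cn$. Tameness gives the first claim.

Put $v'_t=2+|x_t-x'_t|^2$ and $\mu_t=\max(v_t,v'_t)$. For all $y,z\in\mathbb C^M$,
\[
\phi_{v'_t}(y)\le(\mu_t/v_t')^M\phi_{\mu_t}(y)\le w_t\,2^Me^{|z|^2/v_t}\phi_{2\mu_t}(y+z),\qquad w_t=1+\frac{g(x_t)\,\omega(x_t-x'_t)}{p_t}.
\]
Here we used that $v_t>v'_t$ implies $v_t\le\tilde v_t$. Take $y=\Delta N_t$ and $z=(Z+U_v)_t$, for which $\E|z|^2/v_t\le2M$. This gives
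\[
\mathcal E\ge-\E\log q_X(N+Z+U_v)-cn,\qquad q_x(y)=\E'\prod_tw_t\,\phi_{2\mu_t}(y_t-N'_t).
\]
The integral of $q_x$ is $\E'\prod_tw_t$. Its mean over $X$ is at most
\[
\E'\int\prod_t\big[p(x_t|x_1,\dots,x_{t-1})+g(x_t)\,\omega(x_t-X'_t)\big]dx\le(1+c\log P)^n,
\]
as one sees by integrating $x_n,\dots,x_1$ in turn. Gibbs' inequality given $X$, followed by Jensen's inequality, yields $\mathcal E\gtrsim h(N+Z+U_v|X)$. Now use (\ref{eq:energy}) with zero divergence.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:exact}}\label{ap:exact}

\emph{Sufficiency.} Under (\ref{eq:exact}), the numbers $2(\beta-b_k)^+$ sum to at most one. Run Algorithm 1 with reference Tx $k$ for at least this fraction of the time, for each $k$. By Lemma \ref{le:scheme}, Tx $k$ then needs at most $\beta-(\beta-b_k)^+\le b_k$.

\emph{Necessity.} Condition (\ref{eq:exact}) is equivalent to
\begin{equation}\label{eq:subsets}
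b(S)\ge|S|\,\frac\nu2+\frac{|S|-1}{2}\qquad\text{for all nonempty }S\subseteq[K].
\end{equation}
We prove this in four steps.

\emph{Step 1 (Entropy calculus).} Put $\hh(V)=\hT(V+Z)$. Whenever codewords are added inside $\hh$, we take them to be independent copies given $\Theta$. A \emph{monomial} is a signed product of a bounded number of gains and inverse gains. A monomial $C$ and its inverse are moderate, so (\ref{eq:na}) gives
\[
\hh(CV)\approx\hT(CV+CZ'+Z)\approx\hT(V+Z'+C^{-1}Z)\approx\hh(V),
\]
where $Z'$ is a copy of $Z$. We also have Ruzsa's inequality
\begin{equation}\label{eq:ruzsa}
\hh(V_1-V_3)+\hh(V_2)\lesssim\hh(V_1-V_2)+\hh(V_2-V_3).
\end{equation}
To prove it, add independent standard noise to each $V_a$. Then
\[
\hT(V_1-V_2)+\hT(V_2-V_3)\ge\hT(V_1-V_3,\,V_1-V_2)\ge\hT(V_1-V_3)+\hT(V_2),
\]
and (\ref{eq:na}) removes the surplus noise.

\emph{Step 2 (Consequences of decoding).} Write $R_k=R_{kk}$ and $d_k=d_{kk}$. Fano's inequality gives $nR_k\lesssim\IT(X_k;Y_k)$, and removing interferers only increases the right side. Hence, for distinct $j,k,l$,
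\begin{gather}
\hh(X_k)\gtrsim nR_k,\qquad\hh(H_{kk}X_k+H_{kl}X_l)\gtrsim nR_k+nR_l,\label{eq:f1}\\
\hh(H_{jk}X_k+H_{jl}X_l)\le\hT(Y_j|X_j)\lesssim n\log P-nR_j.\label{eq:f2}
\end{gather}
By (\ref{eq:f1}) and tameness, $d_k+d_l\le1$. Any $K-1$ users therefore have at most $(K-1)/2$ DoF in total. So if the sum DoF is at least $K/2-\delta$, then every $d_k\ge\frac12-\delta$. Write $a\preceq a'$ for $a\lesssim a'+c\,\delta\,n\log P$, with $c$ depending only on $K$.

For monomial multiples $V,V'$ of codewords, write $V\sim V'$ if $\hh(V-V')\preceq\frac12n\log P$. Every such multiple has $\hh\succeq\frac12n\log P$. The relation is symmetric and is preserved by monomial multiplication. By (\ref{eq:ruzsa}), it is transitive over a bounded number of steps. By (\ref{eq:f2}), $X_k\sim-(H_{jl}/H_{jk})X_l$. Hence
\begin{equation}\label{eq:walk}
X_k\sim\pm\Gamma_wX_l
\end{equation}
for each walk $w$ of bounded length from Tx $k$ to Tx $l$ with $\Gamma_w\not\equiv1$. Steps that return at once to the same Tx contribute a factor one and are deleted.

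\emph{Step 3 (Each walk costs half a dimension).} For all $k,l$, including $k=l$, some monomial $C$ satisfies
\[
\hh(X_k+CX_l)\succeq n\log P .
\]
For $l\ne k$ this follows from (\ref{eq:f1}). For $l=k$, choose $i\neq k$ and put $V=(H_{ki}/H_{kk})X_i$. By (\ref{eq:walk}), $V\sim CX_k$ for some monomial $C$. Then (\ref{eq:f1}) and (\ref{eq:ruzsa}) give $n\log P\preceq\hh(X_k+V)\preceq\hh(X_k+CX_k)$.

Let $\Xi$ be any function of $\Theta$ that includes $T_k$ and $T_l$. Given $\Xi$, the two codewords are independent of $\Theta$. Apply Lemma \ref{le:comp} with $N=X_k$, $X=X_l$ and $G=\mp\Gamma_w$. Together with (\ref{eq:walk}), it gives
\begin{equation}\label{eq:half}
h(\Gamma_w|\Xi)\preceq-\tfrac12n\log P .
\end{equation}

\emph{Step 4 (Counting).} Fix $k\in S$. For $l\in S\setminus\{k\}$, let $G_l$ be the product of the tree path from Tx $k$ to Tx $l$. List the $G_l$ by increasing distance from $k$, and then list the $\Gamma_e$. Each item is a gain that occurs in no earlier item, times a monomial in other gains. Given those other gains, its entropy is at least $-cn$. Hence $h(\Gamma)\ge-cn$ and $h((G_l)_l,\Gamma)\ge-cn$. Also $h(\Gamma)\le cn$, because $\Gamma$ is moderate. It follows that $h((G_l)_l|\Gamma)\ge-cn$.

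For any Tx $i$, each $\Gamma_e$ is the product of a closed walk based at $i$: follow the tree to $e$, cross $e$, and return along the tree. Apply (\ref{eq:half}) to the $\Gamma_e$ in turn, with $\Xi$ consisting of $T_i$ and the earlier invariants. The chain rule gives
\[
I(T_i;\Gamma)\succeq\tfrac\nu2\,n\log P\qquad\text{for every }i .
\]
Next apply (\ref{eq:half}) to the $G_l$ in turn, with $\Xi$ consisting of $T_S$, $\Gamma$ and the earlier $G_l$. This gives
\[
H(T_S|\Gamma)\ge I(T_S;(G_l)_l|\Gamma)\succeq\tfrac{|S|-1}2\,n\log P .
\]
Finally, $\sum_{i\in S}H(T_i)\ge\sum_{i\in S}I(T_i;\Gamma)+H(T_S|\Gamma)$. Divide by $n\log P$, and let $n\to\infty$, $P\to\infty$ and $\delta\to0$. This proves (\ref{eq:subsets}). \hfill\IEEEQED

\subsection{Proof of Theorem \ref{th:cube}}\label{ap:cube}

For $S\subseteq[K]$, put
\[
N_j^S=\sum_{k\in S}H_{jk}X_k+Z_j,\qquad\Omega_S=\big(T_S,(H_{\cdot k})_{k\in S}\big).
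\]
The law of $N_j^S$ given $\Theta$ depends only on $\Omega_S$. Define
\[
f_j^S(v)=h(N^S_j+U_v)-h(N_j^S),
\]
where both entropies are evaluated at the realized state. Thus $f_j^S(v)\ge0$ is a function of $\Omega_S$. It measures how much of the pattern $v$ is still free at Rx $j$ when the Txs in $S$ are on.

For $i\notin S$, the \emph{leak} is $\ell(S,i)=I(H_{\cdot i};\Omega_S)$. The columns $H_{\cdot i}$ are independent, so
\begin{equation}\label{eq:leak}
\sum_{i\notin S}\ell(S,i)\le H(T_S).
\end{equation}

We will test Tx $i$ on virtual outputs $\tilde Y_j=H_{ji}X_i+N_j$. Given $\Theta$, the vectors $N_j$ are independent of each other and of $X_i$, and $N_j$ is distributed as $N_j^S$. The key lemma says that a random group of these outputs nearly recovers $X_i$ above a suitable noise pattern, unless the leak is large.

\begin{lemma}[Recovery by a Random Group of Rxs]\label{le:group}
Fix $S$, $i\notin S$, $u\ge1$ and $0<p\le\frac12$. Let $F=F(\Omega_S)$ maximize $|v|-u^{-1}\sum_jf_j^S(v)$ over $\mathcal V$. Let $J$ contain each $j\in[K]$ independently with probability $p$. Then
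\[
\E_J\,\IT(X_i;X_i+U_F|\tilde Y_J)\lesssim e^{-up}\,nM\log P+2\ell(S,i)/u .
\]
\end{lemma}
\begin{IEEEproof}
Write $G_j=H_{ji}$, $\Omega=\Omega_S$ and $f_j=f_j^S$. Let $Q$ be an independent Gaussian probe with variance $\bar P$ in every coordinate. Put
\[
\tilde Q=Q+U_F,\qquad O_j=G_jQ+N_j,\qquad\varepsilon(J)=\IT(Q;\tilde Q|O_J)=\hT(\tilde Q|O_J)-\hT(U_F).
\]

\emph{(a) The probe is the worst input.} For an input $V$, let $\Psi(V)=\hT(V+U_F|(G_jV+N_j)_{j\in J})$. Conditioning on $Q$ shows that $\Psi(X_i)\le\Psi(X_i+Q)$. Write $\Psi$ as a joint entropy minus the entropy of the outputs. Adding $X_i$ to the input $Q$ cannot decrease the second term. It increases the first by at most $\IT(X_i;X_i+Q)\le cn$. Hence $\Psi(X_i)\lesssim\Psi(Q)$, that is,
\[
\IT(X_i;X_i+U_F|\tilde Y_J)\lesssim\varepsilon(J).
\]

\emph{(b) Fresh gains would reveal the residual.} Let $G'\sim\gamma$ be fresh, and let $N_j'$ be a fresh copy of $N_j$ given $\Theta$. Define
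\[
a_j(J)=\hT(G'\tilde Q+N_j'|G',O_J)-\hT(N_j+U_F).
\]
This is nonincreasing in $J$. Apply Lemma \ref{le:pat} with $X=\tilde Q$ and $\Xi=(\Theta,O_J)$. It gives one pattern $v$, the same for all $j$, such that
\[
\E|v|-\E|F|\gtrsim\varepsilon(J),\qquad a_j(J)\gtrsim\E[f_j(v)-f_j(F)].
\]
By the optimality of $F$, we have $\sum_j[f_j(v)-f_j(F)]\ge u(|v|-|F|)$ pointwise. Hence
\begin{equation}\label{eq:b}
\sum_ja_j(J)\gtrsim u\,\varepsilon(J).
\end{equation}

\emph{(c) The true gains do as well, up to the leak.} Let $j\notin J$, and let $U'$ be a copy of $U_F$. By (\ref{eq:nb}) and then (\ref{eq:na}),
\begin{align*}
\varepsilon(J)-\varepsilon(J\cup\{j\})=\IT(\tilde Q;O_j|O_J)&\gtrsim\hT(G_jQ+N_j+U'|O_J)-\hT(N_j+U')\\
&\gtrsim\hT(G_j\tilde Q+N_j|O_J)-\hT(N_j+U_F).
\end{align*}
Given $(\Theta,O_J)$, the law of $(\tilde Q,N_j)$ depends only on $\Xi=(\Omega,G_J,O_J)$. Also $h(G_j|\Xi)=h(G_j|\Omega,G_J)\approx-I(G_j;\Omega|G_J)$. Lemma \ref{le:comp} with $C=G'$ therefore gives
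\begin{equation}\label{eq:c}
\varepsilon(J)-\varepsilon(J\cup\{j\})\gtrsim a_j(J)-I(G_j;\Omega|G_J).
\end{equation}

\emph{(d) Integration.} Let $\bar\varepsilon(p)=\E_J\,\varepsilon(J)$ and $\lambda(p)=\E_J\,I(G_J;\Omega)$. Both are polynomials in $p$, and
\[
-\bar\varepsilon'(p)=\sum_j\E_J\big[\varepsilon(J\setminus\{j\})-\varepsilon(J\cup\{j\})\big],\qquad\lambda'(p)=\sum_j\E_J\,I(G_j;\Omega|G_{J\setminus\{j\}}).
\]
The $G_j$ are independent, so $I(G_j;\Omega|G_J)$ is nondecreasing in $J\not\ni j$. Hence $\lambda$ is convex, and $\lambda'(p)\le2\lambda(1)=2\ell(S,i)$ for $p\le\frac12$.

Combine (\ref{eq:c}), the inequality $a_j(J\setminus\{j\})\ge a_j(J)$, and (\ref{eq:b}). We get
\[
-\bar\varepsilon'(p)\gtrsim u\,\bar\varepsilon(p)-2\ell(S,i),
\]
uniformly for $p\le\frac12$. Since $\bar\varepsilon(0)\lesssim nM\log P$, integrating and using (a) proves the lemma.
\end{IEEEproof}

\emph{Step 1 (Potentials).} Fix integers $\kappa\ge1$ and $1\le\tau\le\lceil K/2\rceil$. Put $u_k=K2^{-k}$ and $u=u_\kappa$, and assume that $u\ge2\kappa$. Let $\mathcal V_0=\{(\bar P,\dots,\bar P)\}$, and let $\mathcal V_k=\mathcal V$ for $1\le k\le\kappa$. Define
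\[
\Phi_k(S)=\E\max_{v\in\mathcal V_k}\Big[|v|-\frac1{u_k}\sum_jf_j^S(v)\Big],
\]
and let $F_k=F_k(\Omega_S)$ be a maximizer. We have $f_j^S(v)\le|v|+nM\log2$, because $N_j^S$ contains $Z_j$. Taking $v=(1,\dots,1)$ for $k\ge1$, and using $u_0=K$ for $k=0$, we find
\begin{equation}\label{eq:range}
0\lesssim\Phi_k(S)\le nM\log P,\qquad\sum_j\E f_j^S(F_\kappa)\lesssim u\,nM\log P .
\end{equation}

For $i\notin S$, let $W_k^i=X_i+U_{F_k}$, with independent noises for different $k$ and $i$. By (\ref{eq:nb}),
\[
\IT(X_i;\tilde Y_j|W_k^i)=\IT(X_i;\tilde Y_j)-\IT(W_k^i;\tilde Y_j)\lesssim\E\big[f_j^S(F_k)-f_j^{S\cup\{i\}}(F_k)\big].
\]
The pattern $F_k$ is a candidate in $\Phi_k(S\cup\{i\})$. Hence
\begin{equation}\label{eq:drop}
\frac1{u_k}\sum_j\IT(X_i;\tilde Y_j|W_k^i)\lesssim\Delta_k(S,i):=\Phi_k(S\cup\{i\})-\Phi_k(S).
\end{equation}

\emph{Step 2 (The rate of one Tx).} Let $R_i=\sum_jR_{ji}$. Reveal $W_0^i,\dots,W_\kappa^i$, and then decode each $m_{ji}$ from the true output $Y_j$. Given $(X_i,\Theta)$, the $W_k^i$, the messages of Tx $i$ and $Y_j$ are independent. Fano's inequality thus gives
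\begin{equation}\label{eq:layers}
nR_i\lesssim\IT(X_i;W_0^i)+\sum_{k=1}^\kappa\IT(X_i;W_k^i|W_{k-1}^i)+\sum_j\IT(X_i;Y_j|W^i_\kappa).
\end{equation}
The first term is at most $cn$. For layer $k$, draw $J$ with $p=\kappa/u_k=2\kappa/u_{k-1}$, which is at most $\frac12$. By conditional independence,
\[
\IT(X_i;W_k^i|W_{k-1}^i)\le\sum_{j\in J}\IT(X_i;\tilde Y_j|W_{k-1}^i)+\IT(X_i;W_k^i|\tilde Y_J).
\]
Average over $J$, and apply (\ref{eq:drop}) and Lemma \ref{le:group}. Since $\kappa e^{-\kappa}\le2\cdot2^{-\kappa}=2u/K$ and $\sum_{k=1}^\kappa2/u_k\le4/u$, we obtain
\begin{equation}\label{eq:one}
nR_i\lesssim2\kappa\sum_{k=0}^{\kappa-1}\Delta_k(S,i)+\frac{2u}K\,nM\log P+\frac{4\ell(S,i)}u+\sum_j\IT(X_i;Y_j|W_\kappa^i).
\end{equation}

\emph{Step 3 (The last term).} The pairs $(X_i,W_\kappa^i)$ for $i\notin S$ are independent given $\Theta$. Put $U^i=W_\kappa^i-X_i$. For each $j$, the chain rule and (\ref{eq:na}) give
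\begin{align*}
\sum_{i\notin S}\IT(X_i;Y_j|W_\kappa^i)&\le\IT\big((X_i)_{i\notin S};Y_j\,\big|\,(W_\kappa^i)_{i\notin S}\big)\\
&\le\hT\Big(N_j^S-\sum_{i\notin S}H_{ji}U^i\Big)-\hT(N_j^S)\lesssim\E f_j^S(F_\kappa).
\end{align*}
By (\ref{eq:range}), the last term of (\ref{eq:one}), summed over $i\notin S$, is therefore $\lesssim u\,nM\log P$.

\emph{Step 4 (A short random prefix).} Order the Txs uniformly at random. For $s=0,\dots,\tau-1$, apply (\ref{eq:one}) with $S$ the first $s$ Txs and $i$ the next one. Average over the order and over $s$. Given $S$, the index $i$ is uniform over at least $K/2$ values. The terms of (\ref{eq:one}) behave as follows.
\begin{itemize}
\item The left side averages to $\frac nK\sum_iR_i$.
\item Each $\Delta_k$ telescopes in $s$. By (\ref{eq:range}), its average is $\lesssim nM\log P/\tau$.
\item By (\ref{eq:leak}), the mean leak at position $s$ is $\lesssim\frac2K\cdot\frac sK\,nB\log P$. Its average over $s$ is $\lesssim\tau nB\log P/K^2$.
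\item By Step 3, the last term averages to $\lesssim\frac{2u}K\,nM\log P$.
\end{itemize}
Multiply by $K/(n\log P)$, and let $n\to\infty$ and then $P\to\infty$. This gives
\begin{equation}\label{eq:master}
D\le\frac{2\kappa^2MK}\tau+4Mu+\frac{4\tau B}{uK}.
\end{equation}

\emph{Step 5 (Choice of parameters).} Take $\kappa$ as in the theorem. Since $D\le MK$, we have $\kappa\ge4$. Also
\[
\frac D{24M}<u\le\frac D{12M}.
\]
Suppose that $D\ge12M\kappa^2$. Then $u>\kappa^2/2\ge2\kappa$, as required. Take $\tau=\lceil6\kappa^2MK/D\rceil$. It satisfies $\tau\le\lceil K/2\rceil$ and $\tau\le12\kappa^2MK/D$. The first two terms of (\ref{eq:master}) are then at most $D/3$ each, so
\[
\frac D3\le4B\cdot\frac{12\kappa^2M}D\cdot\frac{24M}D .
\]
This is (\ref{eq:cube}). If $D\ge12M$ then $\kappa\le L$, and $3456<16^3$. The upper bound in (\ref{eq:sandwich}) follows.

\emph{Step 6 (The lower bound).} One active user gets $M$ DoF without feedback. Otherwise, activate $m\le K$ users and treat them as $K'=mM$ single-antenna users. We may assume $K'\ge3$. Algorithm 1 gives $K'/2$ DoF. A physical Tx needs the slot index once, together with at most $M$ scalars. Its feedback dimension is thus at most $(K'^2-3K'+1+M)/2\le m^2M^2/2$. The total is at most $m^3M^2/2$. \hfill\IEEEQED

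\subsection{Proof of Corollary \ref{co}}\label{ap:cor}

Let $\mathbf d\in\mathcal D(\mathbf b)$ and $S\subseteq[K]$. Silencing the Txs outside $S$ and dropping their feedback does not hurt the users in $S$. So (\ref{eq:sandwich}) gives $d(S)\le16ML^2(1+b(S)^{1/3})$. Together with $d_i\le M$, this proves the outer bound.

Now let $\mathbf d\in\mathcal P(\mathbf b)$, and use one antenna per node. Assign to user $i$ the largest power of two $m\le K$ with $m^2d_i\le b_i$, or $m=1$ if there is none. This gives at most $L$ groups $S_m$. We claim that $d(S_m)\le4m$. If $2m>K$, this follows from $d_i\le1$. Otherwise $b(S_m)\le4m^2d(S_m)$, so $x=d(S_m)$ satisfies $x\le1+(4m^2x)^{1/3}$, which forces $x\le4m$.

Give each group a fraction $1/L$ of the time. Within it, lay intervals of lengths $d_i/4$ end to end around a circle of length one, and let user $i$ be active on its interval. At most $m$ users are active at once. Each active user gets $1/2$ DoF, by Algorithm 1 if three or more are active, and by time division without feedback otherwise. Algorithm 1 costs at most $m^2/2$ per active Tx. It is used only when $m>2$, and then the average feedback of user $i$ is at most $m^2d_i/8\le b_i$. User $i$ obtains $d_i/(8L)$ DoF. \hfill\IEEEQED

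\end{document}
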